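\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Free Independence from Ultrapowers of Subalgebras}
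\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa asked whether separable subalgebras of an ultrapower II$_1$ factor $\fM^\omega$ can be unitarily conjugated so as to be $n$-independent, or free, from the whole ultrapower $\fQ^\omega$ of a subalgebra of infinite index. For $\fQ$ with diffuse relative commutant, and so for every MASA, we prove that some diffuse subalgebra is free from $\fQ^\omega$ if and only if $\fQ^\omega$ is orthogonal to $\fM'\cap\fM^\omega$. In that case every separable subalgebra with diffuse relative commutant has a conjugate that is free from $\fQ^\omega$. In contrast, for each $n$ we construct an irreducible subfactor of $L(\bF_\infty)$ for which $n$-independence can always be achieved and $(n+1)$-independence never can.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to describe the relative position of two subalgebras of a II$_1$ factor is through their mixed moments. Subalgebras $\fB$ and $\fQ$ are \emph{$n$-independent} if
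\[
\tau(b_1q_1\cdots b_kq_k)=0
\]
whenever $1\le k\le n$ and the elements $b_i\in\fB$ and $q_i\in\fQ$ have trace zero. For $n=1$ this is the orthogonality studied by Popa in \cite{P1983}, and $n$-independence for all $n$ is Voiculescu's free independence.

Independence is plentiful in an ultrapower $\fM^\omega$. In \cite{P1995}, Popa proved that any two separable subalgebras of $\fM^\omega$ become free once one of them is conjugated by a suitable unitary, and he refined this in \cite{P2014a,P2014b}. Matters are different if one of the two algebras is the ultrapower $\fQ^\omega$ of a subalgebra $\fQ\subseteq\fM$. One must then find unitaries in $\fM$ whose mixed moments are small \emph{uniformly} over the unit ball of $\fQ$.

In \cite{P2019}, Popa obtained this uniformity for $n=1$. Suppose that $\fQ$ has uniform infinite index, as happens when $\fQ'\cap\fM$ is diffuse and when $\fQ$ is an irreducible subfactor of infinite index. He showed that for each separable $\fB\subseteq\fM^\omega$ there is a unitary $u\in\fM^\omega$ with $u\fB u^*$ orthogonal to $\fQ^\omega$. In the introduction of that paper he posed the problem of making $u\fB u^*$ $n$-independent from $\fQ^\omega$ for $n\ge2$, or even free from it.

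Jeong \cite{J2026} has since extended Popa's theorem to completely positive maps, again for $n=1$. Freeness between non-separable algebras was established by Houdayer and Ioana \cite{HI2024} for relative commutants in ultraproducts of free products, and by Jekel and Kunnawalkam Elayavalli \cite{JK2024} for algebras attached to random unitaries in matrix ultraproducts. These results depend on a free product decomposition and on matrix models respectively. The recent papers \cite{PS2026,D2026} on $n$-independence treat finite sets and separable algebras.

Our aim is to treat Popa's problem in an arbitrary II$_1$ factor with separable predual. The two classes of subalgebras mentioned above turn out to behave in opposite ways. If $\fQ'\cap\fM$ is diffuse, then $2$-independence is achievable exactly when freeness is, and central sequences are the only obstruction. For irreducible subfactors, no order of independence implies the next. The four sections after this one are arranged as follows.

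Section \ref{sec:basic} fixes terminology, records the results we quote, and isolates an elementary necessary condition: $\fQ^\omega$ must be orthogonal to $\fM'\cap\fM^\omega$.

Section \ref{sec:avg} shows that a set which is asymptotically orthogonal to central sequences can be averaged to within $\epsilon$ of zero using a number of unitaries that depends only on $\epsilon$. We need this uniformity because the averaging takes place in a corner of $\fM$ whose size is chosen after the number of unitaries.

Section \ref{sec:diffuse} contains the main result, Theorem \ref{thm:main}. If $\fQ'\cap\fM$ is diffuse and the necessary condition holds, then every separable $\fB\subseteq\fM^\omega$ with diffuse relative commutant has a conjugate that is free from $\fQ^\omega$. This covers all separable amenable $\fB$, and all separable $\fB$ when $\fM$ has property $\Gamma$. In particular, the ultrapower of any MASA in a full factor is free from a Haar unitary, and for a Cartan MASA this property characterizes strong ergodicity. We do not know whether the hypothesis on $\fB$ can be removed when $\fM$ is full.

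Section \ref{sec:irreducible} shows that the hypothesis on $\fQ$ cannot be removed. For each $n\ge1$ it produces an irreducible subfactor $\fQ\subseteq L(\bF_\infty)$ of infinite index for which Popa's problem has a positive answer at order $n$ for every $\fB$, and a negative answer at order $n+1$ for every $\fB\ne\bC$.

\section{Definitions and Basic Results}
\label{sec:basic}

This section sets up notation and explains the role of central sequences. All von Neumann algebras carry a faithful normal tracial state $\tau$, and all subalgebras are unital von Neumann subalgebras. Separable means having separable predual, and $\fM$ is always a separable II$_1$ factor. We write $\fN_1$ for the unit ball of $\fN$, $\fN^\circ$ for its elements of trace zero, $\fN_1^\circ$ for their intersection, and $E_\fN$ for the trace-preserving expectation. A free ultrafilter $\omega$ on $\mathbb N$ is fixed, and ``for most $n$'' means for all $n$ in a member of $\omega$.

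\begin{defn}
An \emph{average of length $L$} on $\fM$ is a map $\Phi=\frac1L\sum_{l=1}^L\Ad w_l$, where $w_1,\ldots,w_L\in\fM$ are unitaries, not necessarily distinct. Its adjoint on $L^2(\fM)$ is the average $\Phi^*=\frac1L\sum_l\Ad w_l^*$. For $\cS\subseteq\fM_1$ we put
\[
\|\Phi\|_\cS=\sup_{x\in\cS}\|\Phi(x)\|_2 .
\]
\end{defn}

\begin{defn}
A set $\cS\subseteq\fM_1$ is \emph{centrally null} if $\sup_{x\in\cS}|\tau(y_n^*x)|\to0$ for every bounded central sequence $(y_n)$ in $\fM$.
\end{defn}

\begin{rem}\label{rem:null}
Centrally null sets lie in $\fM^\circ$, and finite unions of them are centrally null. Finite subsets of $\fM_1^\circ$ are centrally null, since the weak limit points of a central sequence are scalars. If $\fQ^\omega$ is orthogonal to $\fM'\cap\fM^\omega$, then $\fQ^\circ_1$ is centrally null. Indeed, otherwise a subsequence would give $y\in\fM'\cap\fM^\omega$ and $q\in(\fQ^\omega)^\circ$ with $\tau(y^*q)\ne0$.
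\end{rem}

\begin{prop}\label{prop:necessary}
For a subalgebra $\fQ\subseteq\fM$, each of the following conditions implies the next.
\begin{enumerate}[(i)]
\item Some diffuse subalgebra of $\fM^\omega$ is $2$-independent from $\fQ^\omega$.
\item There are averages $\Phi$ on $\fM$ with $\|\Phi\|_{\fQ_1^\circ}$ arbitrarily small.
\item $\fQ^\omega$ is orthogonal to $\fM'\cap\fM^\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a Haar unitary in the algebra given by (i), represented by unitaries $v_n\in\fM$. For a trace-zero contraction $q\in\fQ^\omega$, the elements $v^jqv^{-j}$ are pairwise orthogonal. Hence $\|\frac1K\sum_{j=1}^Kv^jqv^{-j}\|_2\le K^{-1/2}$. As $q$ is arbitrary, for some $n$ the average $\Phi=\frac1K\sum_j\Ad v_n^j$ satisfies $\|\Phi\|_{\fQ_1^\circ}\le2K^{-1/2}$. This gives (ii).

For $y\in\fM'\cap\fM^\omega$, $q$ as above, and any average $\Phi$ on $\fM$, we have $|\tau(yq)|=|\tau(y\Phi(q))|\le\|y\|_2\|\Phi\|_{\fQ^\circ_1}$. Thus (ii) implies (iii).
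\end{proof}

We will often use finite sets that are nearly block diagonal.

\begin{defn}
A \emph{partition of size $K$} is a family of projections $p_1,\ldots,p_K$ of trace $\frac1K$ with sum $1$. A set $F$ is \emph{$(K,\delta)$-split} if there is such a partition with $\|x-\sum_ip_ixp_i\|_2\le\delta$ for all $x\in F$.
\end{defn}

An algebra is diffuse exactly when it has partitions of every size, and partitions in an ultraproduct of II$_1$ factors lift to partitions. We quote three further results.

\begin{thm}[see \cite{D1969,C1976}]\label{thm:gamma}
The algebra $\fM'\cap\fM^\omega$ is either diffuse or equal to $\bC$.
\end{thm}

In the first case $\fM$ has \emph{property $\Gamma$}, and every finite subset of $\fM$ is $(K,\delta)$-split for all $K$ and all $\delta>0$. In the second case $\fM$ is \emph{full}, and $\fM_1^\circ$ is centrally null.

\begin{thm}[see \cite{N1993,BC2019}]\label{thm:perm}
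Let $d\ge2$, let $\sigma_1,\ldots,\sigma_d$ be independent uniformly distributed $N\times N$ permutation matrices, and let $J$ be the projection of $\bC^N$ onto the constant vectors. As $N\to\infty$, the normalized trace of each non-trivial reduced word in the $\sigma_a^{\pm1}$ tends to $0$ in probability, and with probability tending to one
\[
\Big\|\frac1d\sum_{a=1}^d\sigma_a-J\Big\|\le\frac2{\sqrt d}.
\]
\end{thm}

The last result is property (T) for $SL_3(\bZ)$. It is applied to the conjugation action on $L^2(\fM)$ given by an irreducible representation of dimension $K$. The quotients $SL_3(\bZ/p\bZ)$ supply arbitrarily large $K$.

\begin{thm}[see \cite{BHV2008}]\label{thm:T}
There are constants $s_0$ and $\kappa$ such that, for arbitrarily large $K$, there exist unitaries $g_1,\ldots,g_{s_0}\in\M_K(\bC)$ with
\[
\|y-E_{\M_K(\bC)'\cap\fM}(y)\|_2\le\kappa\max_i\|[g_i,y]\|_2
\]
whenever $\M_K(\bC)\subseteq\fM$ and $y\in\fM$.
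\end{thm}

\section{Averages of Bounded Length}
\label{sec:avg}

This section is devoted to the following statement, in which the length depends neither on the factor nor on the set.

\begin{prop}\label{prop:bounded}
For every $\epsilon>0$ there is an integer $L$ with the following property. If $\cS$ is a centrally null set in a separable II$_1$ factor, then there is an average $\Psi=\Psi^*$ of length $L$ with $\|\Psi\|_\cS\le\epsilon$.
\end{prop}

\begin{nota}
For a finite list $V$ of unitaries, with repetitions allowed, let
\[
\E_V(y)=\Big(\frac1{|V|}\sum_{v\in V}\|[v,y]\|_2^2\Big)^{1/2}.
\]
\end{nota}

Two lemmas are required. The first converts a commutator estimate into an average. It uses walks on an expander to keep the length linear in $|V|$, as in the derandomized squaring of Rozenman and Vadhan \cite{RV2005}.

\begin{lem}\label{lem:walk}
For all $\epsilon,\gamma>0$ there is a constant $A$ with the following property. Let $\cS\subseteq\fM_1$, and let $V$ be a list of unitaries such that $|\tau(y^*x)|\le\epsilon^2/4$ whenever $x\in\cS$, $y\in\fM_1$, and $\E_V(y)\le\gamma$. Then there is an average $\Psi$ of length at most $A|V|$ with $\|\Psi\|_\cS\le\epsilon$.
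\end{lem}

\begin{proof}
The average $T=\frac1{4|V|}\sum_{v\in V}(2+\Ad v+\Ad v^*)$ is a positive contraction on $L^2(\fM)$, and $\E_V(y)^2=4\langle(1-T)y,y\rangle$. Fix an integer $r\ge\gamma^{-2}$. For $x\in\cS$, the contraction $y=T^{2r}(x)$ satisfies
\[
\E_V(y)^2\le4\max_{0\le t\le1}(1-t)t^{4r}\le\frac1r .
\]
Hence $\|T^r(x)\|_2^2=\tau(y^*x)\le\epsilon^2/4$.

Choose $d\ge2$ with $2r/\sqrt d\le\epsilon/2$. By Theorem \ref{thm:perm}, there is an $N_0$ such that for each $N\ge N_0$ some mean $G$ of $d$ permutation matrices of size $N$ has $\|G-J\|\le2/\sqrt d$. By repeating terms, write $T=\frac1N\sum_{i=1}^N\Ad w_i$ with $N=4N_0|V|$. Let $W=\bigoplus_i\Ad w_i$ act on $\bC^N\otimes L^2(\fM)$, and let $\iota$ be the isometry $\xi\mapsto N^{-1/2}(\xi,\ldots,\xi)$. Then
\[
\Psi=\iota^*W\big((G\otimes1)W\big)^{r-1}\iota
\]
is an average of length $Nd^{r-1}$. Replacing $G$ by $J$ in this formula gives $T^r$. Thus $\|\Psi-T^r\|\le\epsilon/2$ on $L^2(\fM)$, and $A=4N_0d^{r-1}$ works.
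\end{proof}

\begin{rem}\label{rem:some}
If $\cS$ is centrally null, then for each $\epsilon$ the hypothesis of Lemma \ref{lem:walk} holds for some $V$ and $\gamma$. Otherwise, taking $V$ to be the first $n$ terms of a dense sequence of unitaries and $\gamma=\frac1n$ would produce a central sequence violating the definition. So $\cS$ admits averages with $\|\Psi\|_\cS\le\epsilon$, and only their length is at issue.
\end{rem}

The second lemma packs many nearly block diagonal unitaries into different diagonals of one matrix. This device is familiar from work on the generator problem; see \cite{GP1998}.

\begin{lem}\label{lem:pack}
There are an integer $s$, integers $K_m$ for $m\ge1$, and constants $C_\delta$ for $\delta>0$ with the following property. If the unitaries $u_1,\ldots,u_m\in\fM$ form a $(K_m,\delta)$-split set, then there is a list $V$ of $s$ unitaries such that
\[
\frac1m\sum_{l=1}^m\|[u_l,y]\|_2\le4\delta+C_\delta\,\E_V(y)\qquad\text{for all }y\in\fM_1.
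\]
\end{lem}

\begin{proof}
Let $K=K_m\ge2^{m+1}$ be as in Theorem \ref{thm:T}. Extend the partition $(p_i)$ to a system of matrix units for a copy of $\M_K(\bC)$, and let $S\in\M_K(\bC)$ be the cyclic shift. Put
\[
u_l'=\sum_ip_iu_lp_i\qquad\text{and}\qquad X=\frac1{\sqrt m}\sum_{l=1}^mS^{2^l}u_l' .
\]
In the expansion of $X^*XX^*X$, the term with indices $a,b,c,d$ has trace zero unless $2^a+2^c=2^b+2^d$, which forces $\{a,c\}=\{b,d\}$. Hence $\tau((X^*X)^2)\le2$. With $R=2/\delta$, the element $X'=X1_{[0,R]}(|X|)$ therefore satisfies $\|X-X'\|_2\le\delta$. Every contraction in a finite von Neumann algebra is the mean of two unitaries, so $X'=\frac R2(v+v')$ with $v,v'$ unitary. Let $V=(v,v',g_1,\ldots,g_{s_0})$ and $s=s_0+2$.

Given $y\in\fM_1$, set $y_0=E_{\M_K(\bC)'\cap\fM}(y)$ and $\mu=\sqrt s\,\E_V(y)$. Then $\|y-y_0\|_2\le\kappa\mu$. Moreover $[X,y_0]=m^{-1/2}\sum_lS^{2^l}[u_l',y_0]$, and the summands are orthogonal since each $[u_l',y_0]$ is block diagonal. Consequently
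\[
\frac1m\sum_l\|[u_l',y_0]\|_2\le\|[X,y_0]\|_2\le2\delta+R\mu+2R\kappa\mu .
\]
The result follows from $\|[u_l,y]\|_2\le2\delta+2\kappa\mu+\|[u_l',y_0]\|_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:bounded}}]
We may assume $\epsilon\le\frac12$. It is enough to bound the length of some average $\Psi$ with $\|\Psi\|_\cS\le\epsilon$ in terms of $\epsilon$. Indeed, $\Psi^*\Psi$ is then a self-adjoint average with the same estimate, and repeating terms brings its length to a fixed value.

Suppose first that $\fM$ has property $\Gamma$, and let $\delta=\epsilon^2/24$. By Remark \ref{rem:some}, there is an average $\Phi=\frac1m\sum_l\Ad u_l$ with $\|\Phi\|_\cS\le\delta$. Lemma \ref{lem:pack} applies to the $u_l$. For $x\in\cS$ and $y\in\fM_1$ it gives
\[
|\tau(y^*x)|\le\|\Phi(x)\|_2+\|y-\Phi^*(y)\|_2\le5\delta+C_\delta\E_V(y).
\]
As $|V|=s$, Lemma \ref{lem:walk} with $\gamma=\delta/C_\delta$ gives the required bound.

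For full $\fM$, let $L(\fM)$ be the least length of an average with $\|\Psi\|_{\fM_1^\circ}\le\epsilon$. This is finite by Remark \ref{rem:some}. Suppose, for a contradiction, that there are full factors $\fM^{(n)}$ with $L_n=L(\fM^{(n)})\to\infty$, and let $\fN=\prod_\omega\fM^{(n)}$. For a sequence $\mathbf V=(V_n)$, where $V_n$ is a list of unitaries in $\fM^{(n)}$, put
\[
\fP(\mathbf V)=\{(y_n)\in\fN\mid\lim_{n\to\omega}\E_{V_n}(y_n)=0\}.
\]
This is a von Neumann subalgebra of $\fN$, because each $\E_{V_n}$ is a $*$-invariant seminorm, dominated by $2\|\cdot\|_2$, that satisfies the Leibniz inequality.

We claim that if $\fP(\mathbf V)$ is not diffuse, then there is a constant $A'$ with $L_n\le A'|V_n|$ for most $n$. Let $e$ be a minimal projection of $\fP(\mathbf V)$. Choose finitely many partial isometries $a_i\in\fN$ with $a_i^*a_i\le e$ and $\sum_ia_ia_i^*=1$. If $y\in\fP(\mathbf V)$ commutes with $e$ and all the $a_i$, then $ey=\lambda e$ for a scalar $\lambda$. Hence $ya_i=a_iey=\lambda a_i$ for all $i$, so $y=\lambda$. Write $e$ and the $a_i$ as linear combinations of $h$ unitaries, and lift these to sequences of unitaries. Let $V_n'$ be $V_n$ together with $|V_n|$ copies of the $n$-th term of each lift. Then $|V_n'|=(h+1)|V_n|$ and $\fP(\mathbf V')=\bC$.

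It follows that for some $\gamma>0$ and most $n$, every contraction $y\in\fM^{(n)}$ with $\E_{V_n'}(y)\le\gamma$ has $\|y-\tau(y)\|_2\le\epsilon^2/4$. If not, a diagonal choice would give a non-scalar element of $\fP(\mathbf V')$. Lemma \ref{lem:walk} now proves the claim.

Since $L_n\to\infty$, the claim applied to lists of constant length shows that every finite set of unitaries in $\fN$ has diffuse relative commutant. Put $\delta=\frac1{32}$. For each $m$ it follows that, for most $n$, all $m$-tuples of unitaries in $\fM^{(n)}$ are $(K_m,\delta)$-split. Thus we may choose $m_n\le L_n$, tending to infinity along $\omega$, such that for most $n$ all $m_n$-tuples of unitaries in $\fM^{(n)}$ are $(K_{m_n},\delta)$-split.

Let $\Phi_n$ be an average realizing $L_n$. Divide its unitaries into $t_n=\lceil L_n/m_n\rceil$ groups of size $m_n$, padding the last group with copies of $1$. Apply Lemma \ref{lem:pack} to each group and concatenate the resulting lists into $V_n$. Since $t_nm_n\le2L_n$, we have $|V_n|\le2sL_n/m_n$ and
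\[
\|y-\Phi_n(y)\|_2\le2\big(4\delta+C_\delta\E_{V_n}(y)\big)
\]
for all contractions $y\in\fM^{(n)}$. A trace-zero unitary $y\in\fP(\mathbf V)$ would therefore satisfy $1=\|y\|_2\le\epsilon+\frac14$. So $\fP(\mathbf V)$ is not diffuse, and the claim gives $L_n\le2sA'L_n/m_n$ for most $n$. This is impossible.
\end{proof}

\section{Subalgebras with Diffuse Relative Commutant}
\label{sec:diffuse}

We now show that the necessary condition of Proposition \ref{prop:necessary} yields freeness as soon as $\fQ'\cap\fM$ is diffuse.

\begin{thm}\label{thm:main}
Let $\fM$ be a separable II$_1$ factor and let $\fQ\subseteq\fM$ be a subalgebra with $\fQ'\cap\fM$ diffuse. The following are equivalent.
\begin{enumerate}
\item $\fQ^\omega$ is orthogonal to $\fM'\cap\fM^\omega$.
\item Some diffuse subalgebra of $\fM^\omega$ is $2$-independent from $\fQ^\omega$.
\item For every separable $\fB\subseteq\fM^\omega$ with $\fB'\cap\fM^\omega$ diffuse, there is a unitary $u\in\fM^\omega$ such that $u\fB u^*$ and $\fQ^\omega$ are free.
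\end{enumerate}
\end{thm}

\begin{rem}
By the usual diagonal argument, a separable $\fB\subseteq\fM^\omega$ has diffuse relative commutant provided its finite subsets are $(K,\delta)$-split for all $K$ and $\delta$. This holds when $\fB$ is amenable, since $\fB$ is then approximately finite dimensional \cite{C1976}. It holds for every $\fB$ when $\fM$ has property $\Gamma$.
\end{rem}

The unitary $u$ will be the polar part of an element that behaves like a circular operator. Let $\zeta$ be a standard circular operator which is $*$-free from the ambient algebra, and write
\[
\phi(q_1,b_1,\ldots,q_j,b_j)=\tau(q_1\zeta b_1\zeta^*\cdots q_j\zeta b_j\zeta^*).
\]
By \cite{NS2006}, this is a sum over the non-crossing pairings of the $2j$ letters $\zeta,\zeta^*$. The term of a pairing is computed by repeatedly replacing an innermost pair $\zeta b\zeta^*$ or $\zeta^*q\zeta$ by $\tau(b)$ or $\tau(q)$, and taking the trace of what remains. In particular, $\phi$ is a fixed polynomial in traces of products of the $q_i$ and traces of products of the $b_i$.

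We model $\zeta$ by a sparse block matrix whose underlying graph is an expander with few short cycles. This is related to the freeness over the diagonal of band matrices found by Shlyakhtenko \cite{S1996}. Here sparsity is what makes the estimates uniform in the $q_i$.

\begin{lem}\label{lem:circular}
Let $\fQ'\cap\fM$ be diffuse and let $\fQ_1^\circ$ be centrally null. For all $k\ge1$ and $\eta>0$ there are $N$ and $\delta>0$ with the following property. For every finite $(N,\delta)$-split set $F\subseteq\fM_1$, there is a $c\in\fM$ with $\|c\|\le3$ and
\[
|\tau(q_1cb_1c^*\cdots q_jcb_jc^*)-\phi(q_1,b_1,\ldots,q_j,b_j)|\le\eta
\]
for all $j\le k$, $q_i\in\fQ_1$, and $b_i\in F$.
\end{lem}

\begin{proof}
Let $0<\epsilon<1$, let $L$ be given by Proposition \ref{prop:bounded}, fix an integer $d\ge4/\epsilon^2$, and put $D=Ld$. Let $h\ge k$ and $\rho>0$. By Theorem \ref{thm:perm}, there are an $N$ and $N\times N$ permutation matrices $\sigma_{l,a}$, for $l\le L$ and $a\le d$, such that
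\begin{enumerate}[(a)]
\item $G_l=\frac1d\sum_a\sigma_{l,a}$ satisfies $\|G_l-J\|\le\epsilon$ for every $l$, and
\item every non-trivial reduced word of length at most $2h$ in the $\sigma_{l,a}^{\pm1}$ has normalized trace at most $\rho$.
\end{enumerate}
Let $0<\delta\le\epsilon/k$. The values of $\epsilon$, $h$, $\rho$, and $\delta$ will be fixed at the end, independently of $F$.

Choose a partition $p_1,\ldots,p_N$ in $\fQ'\cap\fM$, and write $\fM=\M_N(\bC)\otimes\fN$ with $p_i=e_{ii}\otimes1$. The algebra $\fD=\bigoplus_ip_i\fM p_i$ contains both $\fQ$ and $\fN$. We may assume that $F$ is split by this partition. Indeed, $zFz^*$ is split by it for some unitary $z$, and if $c$ works for $zFz^*$ then $cz$ works for $F$. Let $F'$ be the set of products of at most $k$ elements of $F$, so that $\|b-E_\fD(b)\|_2\le k\delta\le\epsilon$ for $b\in F'$.

Central sequences of $\fN$ are central in $\fM$. By Remark \ref{rem:null}, the set
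\[
\cS=\{\tfrac12E_\fN(x-\tau(x))\mid x\in\fQ_1\cup F'\}
\]
is therefore centrally null in $\fN$. Proposition \ref{prop:bounded} provides an average $\Psi=\Psi^*=\frac1L\sum_l\Ad w_l$ on $\fN$ with $\|\Psi\|_\cS\le\epsilon$. For $\alpha=(l,a)$ define
\[
v_\alpha=\sigma_{l,a}\otimes w_l,\qquad c_0=\frac1{\sqrt D}\sum_\alpha v_\alpha,\qquad\Theta=\frac1D\sum_\alpha\Ad v_\alpha .
\]
The $v_\alpha$ normalize $\fD$. On $L^2(\fD)=\bC^N\otimes L^2(\fN)$ we have $\Theta=\frac1L\sum_lG_l\otimes\Ad w_l$. By (a), both $\Theta$ and $\Theta^*$ are within $\epsilon$ of $J\otimes\Psi=\Psi E_\fN$ on this space. Hence
\begin{equation}\label{eq:cov}
\|\Theta^*(q)-\tau(q)\|_2\le4\epsilon\quad(q\in\fQ_1),\qquad
\|\Theta(b)-\tau(b)\|_2\le4\epsilon\quad(b\in F').
\end{equation}

Now expand
\begin{equation}\label{eq:expand}
\tau(q_1c_0b_1c_0^*\cdots q_jc_0b_jc_0^*)=\frac1{D^j}\sum_{\alpha_1,\ldots,\alpha_{2j}}\tau(q_1v_{\alpha_1}b_1v_{\alpha_2}^*\cdots q_jv_{\alpha_{2j-1}}b_jv_{\alpha_{2j}}^*).
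\end{equation}
Call a tuple of indices \emph{trivial} if $\alpha_1\alpha_2^{-1}\cdots\alpha_{2j-1}\alpha_{2j}^{-1}=1$ in the free group on the indices. For a non-trivial tuple, replace each $b_i$ by $E_\fD(b_i)$, at a cost of at most $k\delta$. The term becomes $\tau(y(\sigma\otimes1))$, where $y\in\fD_1$ and $\sigma$ is a non-trivial word in the permutations. Only fixed points of $\sigma$ contribute, so this has modulus at most $\rho$. The non-trivial tuples thus contribute at most $D^k(\rho+k\delta)$ to \eqref{eq:expand}.

A tuple is trivial exactly when it is constant on the blocks of some non-crossing pairing. There are at most $4^k$ such pairings, and at most $D^{j-1}$ tuples are constant on the blocks of two given distinct pairings. Up to an error of $16^k/D\le16^k\epsilon$, we may therefore sum over the pairings, and for each pairing average over one free index per block.

Fix a pairing and average over the index of an innermost pair. This produces $\Theta(b)$ or $\Theta^*(q)$ inside a product of contractions. By \eqref{eq:cov} it may be replaced by $\tau(b)$ or $\tau(q)$ at a cost of $4\epsilon$. The neighbouring coefficients then multiply to an element of $\fQ_1$ or of $F'$, and we repeat. After $j$ steps we reach the term of this pairing in $\phi$. Altogether, \eqref{eq:expand} differs from $\phi(q_1,b_1,\ldots,q_j,b_j)$ by at most
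\begin{equation}\label{eq:error}
(4^{k+1}k+16^k)\epsilon+D^k(\rho+k\delta).
\end{equation}

Finally let $c=c_01_{[0,3]}(|c_0|)$. Counting trivial tuples as above gives $\tau((c_0^*c_0)^h)\le4^h+D^h\rho$, whence
\[
\|c_0-c\|_2^2\le9^{1-h}(4^h+D^h\rho).
\]
As $\|c\|\le\|c_0\|\le\sqrt D$, replacing $c_0$ by $c$ changes \eqref{eq:expand} by at most $2kD^k\|c_0-c\|_2$. Choose $\epsilon$ small, which fixes $D$; then choose $h$ large; then choose $\rho$ and $\delta$ small. This makes the sum of the last error and \eqref{eq:error} at most $\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Taking $\fB$ diffuse and abelian shows that (3) implies (2), and (2) implies (1) by Proposition \ref{prop:necessary}.

Assume (1), so that Lemma \ref{lem:circular} applies by Remark \ref{rem:null}. Let $N_k$ and $\delta_k$ correspond to $k$ and $\eta=\frac1k$. Let $(b_i)$ be a $\|\cdot\|_2$-dense sequence in $\fB_1$, and represent $b_i$ by contractions $b_{i,n}$. Since $\fB'\cap\fM^\omega$ is diffuse, the set
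\[
I_k=\{n\ge k\mid\{b_{1,n},\ldots,b_{k,n}\}\text{ is }(N_k,\delta_k)\text{-split}\}
\]
belongs to $\omega$. For $n\in\bigcup_kI_k$, take the largest $k$ with $n\in I_k$, and let $c_n$ be given by the lemma for $\{b_{1,n},\ldots,b_{k,n}\}$. Put $c_n=0$ for other $n$. By density and linearity, $c=(c_n)\in\fM^\omega$ satisfies
\begin{equation}\label{eq:limit}
\tau(q_1cx_1c^*\cdots q_jcx_jc^*)=\tau(q_1\zeta x_1\zeta^*\cdots q_j\zeta x_j\zeta^*)
\end{equation}
for all $j$, $q_i\in\fQ^\omega$, and $x_i\in\fB$.

In particular, $cc^*$ and $\zeta\zeta^*$ have the same distribution, which has no atom at $0$. Hence the polar parts $u$ of $c$ and $u_0$ of $\zeta$ are unitaries. There are real polynomials $f_\nu$ such that $f_\nu(cc^*)c\to u$ and $f_\nu(\zeta\zeta^*)\zeta\to u_0$, boundedly and in $\|\cdot\|_2$. Since some of the $q_i$ and $x_i$ may equal $1$, equation \eqref{eq:limit} persists when $c$ and $\zeta$ are replaced by these approximants. So it holds for $u$ and $u_0$. Now $u_0$ is a Haar unitary that is $*$-free from $\fM^\omega$, so $u_0\fB u_0^*$ is free from $\fQ^\omega$. Therefore $u\fB u^*$ is free from $\fQ^\omega$.
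\end{proof}

Condition (1) is usually easy to check, and we record what it gives for MASAs.

\begin{cor}\label{cor:masa}
Let $\fA$ be a MASA in a separable II$_1$ factor $\fM$.
\begin{enumerate}[(i)]
\item If $\fM$ is full, then $\fM^\omega$ contains a Haar unitary that is $*$-free from $\fA^\omega$.
\item If $\fA$ is Cartan, then such a unitary exists if and only if $\fM'\cap\fA^\omega=\bC$, that is, if and only if the associated equivalence relation is strongly ergodic.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), condition (1) is automatic. In (ii), $E_{\fA^\omega}$ commutes with conjugation by the normalizer of $\fA$, which generates $\fM$. Thus $E_{\fA^\omega}(\fM'\cap\fM^\omega)=\fM'\cap\fA^\omega$, and condition (1) says that this algebra is $\bC$.
\end{proof}

\begin{exam}
Both alternatives occur in the hyperfinite II$_1$ factor $\fR$. Its Cartan MASA contains non-trivial central sequences, so no diffuse subalgebra is even $2$-independent from the ultrapower of this MASA.

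On the other hand, write $\fR=L(\bZ\wr\bZ)$. Let $\fA$ be the MASA generated by the acting copy of $\bZ$, and let $a$ generate one coordinate of the base group. The algebras $a^j\fA a^{-j}$ are pairwise orthogonal, so condition (ii) of Proposition \ref{prop:necessary} holds. Hence every separable subalgebra of $\fR^\omega$ has a unitary conjugate that is free from $\fA^\omega$.
\end{exam}

\section{Irreducible Subfactors}
\label{sec:irreducible}

In this last section we show that, without a relative commutant, the passage from $2$-independence to freeness can break down at any prescribed order.

\begin{thm}\label{thm:hierarchy}
For every $n\ge1$, the factor $\fM=L(\bF_\infty)$ has an irreducible subfactor $\fQ$ of infinite index such that
\begin{enumerate}[(i)]
\item every separable subalgebra of $\fM^\omega$ has a unitary conjugate that is $n$-independent from $\fQ^\omega$, and
\item no subalgebra of $\fM^\omega$ other than $\bC$ is $(n+1)$-independent from $\fQ^\omega$.
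\end{enumerate}
\end{thm}

Fix $n$ and put $m=n+1$. We will repeatedly enlarge an inclusion by adjoining unitaries subject to one relation of length $m$. The first lemma says that words with fewer than $m$ coefficients outside the smaller algebra cannot detect this relation.

Let $g_j$, $j\in\bZ/m\bZ$, be the generators of $\bF_m$. We use the following standard consequence of freeness in $\fN*L(\bF_m)$. Suppose $\ell\ge1$, $z_i\in\fN$, and $h_i\in\{g_j^{\pm1}\}$, with indices $i$ read cyclically. Then
\begin{equation}\label{eq:reduced}
\tau(z_1h_1\cdots z_\ell h_\ell)=0\quad\text{provided }\tau(z_i)=0\text{ whenever }h_{i-1}h_i=1.
\end{equation}

\begin{lem}\label{lem:polygon}
Let $\fP\subseteq\fN$, and let $u\in\fN$ be a unitary with $E_\fP(u)=0$. In $\fN*L(\bF_m)$ put $q_j=u^*g_{j-1}^{-1}g_j$. If $z_1,\ldots,z_\ell\in\fN$ and at most $m-1$ of them lie outside $\fP$, then
\[
\tau(z_1q_{j_1}^{e_1}\cdots z_\ell q_{j_\ell}^{e_\ell})=\tau(z_1g_{j_1}^{e_1}\cdots z_\ell g_{j_\ell}^{e_\ell})
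\]
for all $j_i\in\bZ/m\bZ$ and $e_i=\pm1$.
\end{lem}

\begin{proof}
We read words cyclically and use induction on $\ell$, a word of length zero being a single coefficient. If a coefficient stands between two mutually inverse letters, split it into its trace and a trace-zero part. The scalar part gives a shorter word on both sides, with no more coefficients outside $\fP$. So we may assume that all such coefficients have trace zero. The right side then vanishes by \eqref{eq:reduced}, and we must show that the left side does too.

Substitute the definition of the $q_j$. The four kinds of junction between consecutive letters become
\begin{align*}
q_jzq_k^{-1}&:\quad g_j\,z\,g_k^{-1}, &
q_j^{-1}zq_k&:\quad g_{j-1}\,(uzu^*)\,g_{k-1}^{-1},\\
q_jzq_k&:\quad g_j\,(zu^*)\,g_{k-1}^{-1}, &
q_k^{-1}zq_j^{-1}&:\quad g_{k-1}\,(uz)\,g_j^{-1}.
\end{align*}
Since $E_\fP(u)=0$, the proviso in \eqref{eq:reduced} can fail only at a junction in the second row with $k=j+1$ and $z\notin\fP$. At each such junction, split $zu^*$ or $uz$ into its trace and a trace-zero part, and expand.

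In each resulting term, the junctions at which the scalar was chosen join the letters into runs $q_{j+1},\ldots,q_{j+r}$ or their inverses. At most $m-1$ junctions are involved. Hence $r\le m$, and no run closes up around the cyclic word, as that would take at least $m$ junctions. Inside a run the group letters cancel to $(g_j^{-1}g_{j+r})^{\pm1}$. If every run has $r<m$, then the term vanishes by \eqref{eq:reduced}.

Otherwise some run has $r=m$, and it contains all the coefficients outside $\fP$. Choosing the scalar at its junctions amounts to replacing these coefficients by multiples of $u$, or of $u^*$ for an inverse run. Since
\[
q_{j+1}uq_{j+2}\cdots uq_{j+m}=u^*,
\]
the term is a multiple of $\tau(u^{\pm1}y)$, where $y$ is a word of length $\ell-m$ with all coefficients in $\fP$. By induction this equals $\tau(u^{\pm1}y')$ for some $y'\in\fP*L(\bF_m)$. As $E_\fN(y')\in\fP$, it is zero.
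\end{proof}

\begin{defn}
An inclusion $\widetilde\fP\subseteq\widetilde\fN$ with $\fP\subseteq\widetilde\fP$ and $\fN\subseteq\widetilde\fN$ is an \emph{admissible extension} of $\fP\subseteq\fN$ if $E_{\widetilde\fP}$ agrees with $E_\fP$ on $\fN$, and every subalgebra of $\fN$ that is $n$-independent from $\fP$ is $n$-independent from $\widetilde\fP$.
\end{defn}

Admissibility is transitive. By Kaplansky's density theorem it passes to the limit of an increasing sequence of extensions.

\begin{lem}\label{lem:extend}
Let $\fP\subseteq\fN$, and let $b\in\fN$ be self-adjoint with $\|b\|<1$ and $E_\fP(b)=0$. There is an admissible extension $\widetilde\fP\subseteq\fN*L(\bF_{m+1})$, with trace-zero unitaries $q_1,\ldots,q_m\in\widetilde\fP$, such that $q_1\fN q_1^*$ is orthogonal to $\fN$ and
\[
\tau(bq_1bq_2\cdots bq_m)=\|b\|_2^{2m}.
\]
\end{lem}

\begin{proof}
Let $z$ be the generator of $L(\bZ)$ in $\widehat\fN=\fN*L(\bZ)$, and let $\Delta=(1-b^2)^{1/2}$. Consider the operator M\"obius transform
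\[
u=\Delta^{-1}(z+b)(1+bz)^{-1}\Delta=b+\Delta z(1+bz)^{-1}\Delta .
\]
It is unitary because $(z+b)^*\Delta^{-2}(z+b)=(1+bz)^*\Delta^{-2}(1+bz)$. Expanding in a Neumann series gives $E_\fN(u)=b$, so $E_\fP(u)=0$. Define $q_j\in\widehat\fN*L(\bF_m)$ as in Lemma \ref{lem:polygon}, and let $\widetilde\fP$ be generated by $\fP$ and the $q_j$. By \eqref{eq:reduced}, each $q_j$ has trace zero and $q_1\fN q_1^*$ is orthogonal to $\fN$. The algebras $g_j\widehat\fN g_j^{-1}$ are free, so
\[
\tau(bq_1\cdots bq_m)=\tau\Big(\prod_{j=0}^{m-1}g_jbu^*g_j^{-1}\Big)=\tau(bu^*)^m=\|b\|_2^{2m}.
\]

Both conditions for admissibility concern traces of words with at most $n$ coefficients outside $\fP$. By Lemma \ref{lem:polygon}, it suffices to check them for $\fP*L(\bF_m)\subseteq\fN*L(\bF_m)$. The first is then clear.

For the second, let $\fB\subseteq\fN$ be $n$-independent from $\fP$. Every alternating product of elements of $\fB^\circ$ and $\fP^\circ$ with at most $n$ factors from $\fB^\circ$ has trace zero. For even length this is the definition. For odd length, move the last factor to the front, subtract the trace of the merged factor, and use induction. Now consider $b_1y_1\cdots b_ky_k$, where $k\le n$, $b_i\in\fB^\circ$, and each $y_i$ is a reduced word in $\fP^\circ$ and $L(\bF_m)^\circ$. Its maximal subwords containing no letter from $L(\bF_m)^\circ$ are alternating products of the kind just considered, so they lie in $\fN^\circ$. The whole product is thus a reduced word in $\fN*L(\bF_m)$ and has trace zero.
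\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hierarchy}}]
We construct separable inclusions $\fQ^{(k)}\subseteq\fM^{(k)}$, starting from $\bC\subseteq L(\bZ)$. Given the $k$-th inclusion, first adjoin a free Haar unitary $v_k$ to the larger algebra only. Then $v_k\fM^{(k)}v_k^*$ is free from $\fQ^{(k)}$. Next apply Lemma \ref{lem:extend} successively to the terms of a $\|\cdot\|_2$-dense sequence in
\[
\cS_k=\{b\in\fM^{(k)}\mid b=b^*,\ \|b\|\le\tfrac12,\ E_{\fQ^{(k)}}(b)=0\}.
\]
Admissibility keeps the lemma applicable at each step. Let $\fQ^{(k+1)}\subseteq\fM^{(k+1)}$ be the limit of these extensions, and let $\fQ\subseteq\fM$ be the limit over $k$. We have adjoined countably many free Haar unitaries in all, so $\fM\cong L(\bF_\infty)$. By admissibility, $v_k\fM^{(k)}v_k^*$ is $n$-independent from $\fQ$ for every $k$.

Let $x\in\fQ'\cap\fM$ have trace zero and put $x_k=E_{\fM^{(k)}}(x)$. Some unitary $q\in\fQ$ makes $qx_kq^*$ orthogonal to $x_k$, so
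\[
\sqrt2\,\|x_k\|_2=\|qx_kq^*-x_k\|_2\le2\|x-x_k\|_2\to0 .
\]
Thus $\fQ$ is an irreducible subfactor. It is orthogonal to a diffuse algebra, so there are non-zero projections $p$ with $\|E_\fQ(p)\|$ arbitrarily small. The Pimsner--Popa inequality $E_\fQ(p)\ge[\fM:\fQ]^{-1}p$ from \cite{PP1986} then forces infinite index.

Every separable $\fB\subseteq\fM^\omega$ lies in $\prod_{i\to\omega}\fM^{(k_i)}$ for a sufficiently fast growing sequence $(k_i)$. The unitary $(v_{k_i})_i$ proves (i).

For (ii), let $x\in\fM$ be self-adjoint with $\|x\|\le\frac12$ and $E_\fQ(x)=0$. Then $E_{\fM^{(k)}}(x)\in\cS_k$ for all $k$, so $x$ is a $\|\cdot\|_2$-limit of elements to which Lemma \ref{lem:extend} was applied. Hence
\begin{equation}\label{eq:lower}
\sup_{q_1,\ldots,q_m\in\fQ_1^\circ}|\tau(xq_1\cdots xq_m)|\ge\|x\|_2^{2m}.
\end{equation}
Suppose that $\fB\ne\bC$ is $m$-independent from $\fQ^\omega$, and choose a non-zero self-adjoint $x\in\fB^\circ$ with $\|x\|\le\frac14$. Since $E_{\fQ^\omega}(x)=0$, we can represent $x$ by self-adjoint elements $x_i$ with $\|x_i\|\le\frac12$ and $E_\fQ(x_i)=0$. Applying \eqref{eq:lower} to each $x_i$ yields trace-zero $q_1,\ldots,q_m\in\fQ^\omega$ with $|\tau(xq_1\cdots xq_m)|\ge\|x\|_2^{2m}>0$. This contradicts $m$-independence.
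\end{proof}

\end{document}
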